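\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\ }
{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}

\newcommand{\Wi}{\mathcal W}
\newcommand{\Wc}{\mathcal W_{\rm cat}}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Ui}{\mathcal U}
\newcommand{\Fi}{\mathcal F}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\di}{\mathrm d}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Renormalization of catalytic Wright-Fisher diffusions:\\
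a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Fleischmann and Swart found the limits of the rescaled, iterated
renormalization transformations for catalytic Wright-Fisher diffusions.
Their proof goes through measure-valued branching processes, a
superprocess limit, embedded particle systems and Campbell laws. We prove
the full theorem without any of these. The transformation acts on
catalyzing functions as a monotone subadditive operator, and Jensen's
inequality shows that an explicit family of quartic polynomials is strictly
superharmonic for it. This one estimate keeps the orbits bounded and forces
them to merge. As a by-product, we confirm the conjecture that there is no
fixed shape whose catalyzing function vanishes at exactly one endpoint.
\end{abstract}

{\footnotesize\tableofcontents}

\bigskip\noindent{\bf\Large Part I}

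\section{Introduction and main result}

In a system of linearly interacting diffusions on the hierarchical group,
the diffusion matrix on one space-time scale is obtained from that on the
previous scale by averaging over a local equilibrium \cite{DG93}. This
averaging map is known as a renormalization transformation. Its iterates
have been analyzed for one-dimensional diffusions \cite{BCGH95}, isotropic
diffusions \cite{HS98} and two-type branching diffusions \cite{DGHSS08}.
Fleischmann and Swart \cite{FS06} treated catalytic Wright-Fisher
diffusions, and the purpose of this paper is to give a short proof of their
main theorem. We begin with their definitions, specialized to the unit
square.

\begin{definition}\label{D:class}\rm
{\bf (Renormalization class and transformation)}
Let $\Wi$ be a set of continuous functions on $[0,1]^2$ with values in the
symmetric nonnegative definite $2\times2$ matrices, closed under
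multiplication by positive constants. Consider the operators
\[
A^{c,w}_xf(y):=\sum_ic\,(x_i-y_i)\,\partial_if(y)
+\sum_{i,j}w_{ij}(y)\,\partial_i\partial_jf(y)
\qquad(f\in C^2([0,1]^2)).
\]
Then $\Wi$ is a {\em renormalization class} if, for all $c>0$, $w\in\Wi$
and $x\in[0,1]^2$:
\begin{enumerate}
\item $A^{c,w}_x$ has a well-posed martingale problem;
\item the resulting process has exactly one invariant law $\nu^{c,w}_x$;
\item $w$ is $\nu^{c,w}_x$-integrable (on the square this is automatic);
\item the function $F_cw:x\mapsto\int w\,\di\nu^{c,w}_x$ belongs to $\Wi$.
\end{enumerate}
The map $F_c$ is the {\em renormalization transformation} with
{\em migration constant} $c$.\hfill$\Diamond$
\end{definition}

\begin{definition}\rm
{\bf (Catalytic Wright-Fisher diffusion matrices)}
Put $h(x):=x(1-x)$. Let $\Hi$ be the set of nonnegative Lipschitz functions
on $[0,1]$, and for $l,r\in\{0,1\}$ let $\Hi_{l,r}$ consist of those
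$p\in\Hi$ with $1_{\{p(0)>0\}}=l$ and $1_{\{p(1)>0\}}=r$. The matrices
\[
w^{\al,p}(x):=\begin{pmatrix}\al h(x_1)&0\\0&p(x_1)h(x_2)\end{pmatrix}
\qquad(\al>0,\ p\in\Hi)
\]
form the class $\Wc$, and those with $p\in\Hi_{l,r}$ form the subclass
$\Wc^{l,r}$.\hfill$\Diamond$
\end{definition}

The stochastic differential equation (SDE) belonging to
$A^{c,w^{\al,p}}_x$ is
\begin{equation}\label{catsde}
\begin{aligned}
\di\y^1_t&=c\,(x_1-\y^1_t)\,\di t+\sqrt{2\al h(\y^1_t)}\,\di B^1_t,\\
\di\y^2_t&=c\,(x_2-\y^2_t)\,\di t+\sqrt{2p(\y^1_t)h(\y^2_t)}\,\di B^2_t,
\end{aligned}
\end{equation}
with {\em catalyst} $\y^1$, {\em reactant} $\y^2$ and {\em catalyzing
function} $p$. Given positive migration constants $(c_k)_{k\ge0}$, write
$F^{(n)}:=F_{c_{n-1}}\circ\cdots\circ F_{c_0}$ and $s_n:=\sum_{k<n}1/c_k$.
The following is \cite[Theorem~1.4]{FS06}.

\begin{theorem}\label{T:main}{\bf (Main result)}

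\noindent{\bf (a)} $\Wc$ is a renormalization class, and every $F_c$ maps
each $\Wc^{l,r}$ into itself.

\smallskip\noindent{\bf (b)} Suppose that $s_n\to\infty$ and
$s_{n+1}/s_n\to1+\ga^*$, where $0\le\ga^*<\infty$. For each
$l,r\in\{0,1\}$, the equation
\begin{equation}\label{wfix}
\begin{aligned}
(1+\ga^*)F_{1/\ga^*}w^*&=w^*&&\text{if }\ga^*>0,\\
\tfrac12\textstyle\sum_{i,j}w^*_{ij}\,\partial_i\partial_jw^*+w^*
&=0\quad\text{on }[0,1]^2\quad&&\text{if }\ga^*=0
\end{aligned}
\end{equation}
has exactly one solution $w^*\in\Wc^{l,r}$, and $s_nF^{(n)}w\to w^*$
uniformly on $[0,1]^2$ for every $w\in\Wc^{l,r}$.

\smallskip\noindent{\bf (c)} This solution is $w^*=w^{1,p^*}$ with
$p^*=p^*_{l,r,\ga^*}\in\Hi_{l,r}$. Here $p^*_{0,0,\ga^*}\equiv0$ and
$p^*_{1,1,\ga^*}\equiv1$, while $p^*_{0,1,\ga^*}$ is concave and
nondecreasing, with values $0$ at $0$ and $1$ at $1$. Finally,
$p^*_{1,0,\ga^*}(x)=p^*_{0,1,\ga^*}(1-x)$.
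\end{theorem}

\noindent{\bf Outline} Part~I contains the main argument. In
Section~\ref{S:mono} we pass to an operator on catalyzing functions and show
that any approximate fixed point attracts its whole class.
Section~\ref{S:disc} compares the argument with earlier work. Part~II
supplies the facts about the SDE (Section~\ref{S:class}) and the fixed
points (Section~\ref{S:final}). The only results used without proof are
textbook facts of stochastic calculus, listed in Section~\ref{S:coup}. The
appendix, on fixed shapes, is not needed for the theorem.

\medskip\noindent{\bf Notation} We write $\|\cdot\|$ for the supremum norm
on $[0,1]$. Inequalities between functions hold pointwise. For $\ga>0$ we
abbreviate $\theta:=\ga/(1+\ga)$.

\section{Connection with monotone operators}\label{S:mono}

\subsection{The action on catalyzing functions}

For $\ga>0$ and $x\in[0,1]$, let $\y$ be the stationary solution of
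\begin{equation}\label{wf}
\di\y_t=c\,(x-\y_t)\,\di t+\sqrt{2h(\y_t)}\,\di B_t,\qquad c=1/\ga,
\end{equation}
and put $K_\ga f(x):=E[f(\y_0)]$. The law of $\y_0$ is the beta distribution
with parameters $x/\ga$ and $(1-x)/\ga$, read as $\delta_x$ if $x\in\{0,1\}$
(see Section~\ref{S:coup}). Hence $K_\ga$ fixes affine functions,
$(1+\ga)K_\ga h=h$, and
\begin{equation}\label{Kh2}
\begin{aligned}
(1+\ga)K_\ga(h^2)&=\frac{h\,(h+\ga+\ga^2)}{(1+2\ga)(1+3\ga)}
=h^2+\theta\,\frac{h-(5+\theta)h^2}{(1+\theta)(1+2\theta)}\\
&\ge h^2+\tfrac16\theta h-5\theta h^2.
\end{aligned}
\end{equation}
Let $\tau$ be exponentially distributed with mean $\ga/2$, independent of
$\y$. Following \cite{FS06}, define
\begin{equation}\label{Udef}
\Ui_\ga p(x):=\big(1+\tfrac1\ga\big)E\big[1-e^{-Z(p)}\big],
\qquad Z(p):=2\int_0^\tau p(\y_t)\,\di t\qquad(p\in\Hi).
\end{equation}
The next proposition is proved in Section~\ref{S:class}, independently of
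the rest of this section.

\begin{proposition}\label{P:id}{\bf (Identification of the transformation)}

\noindent{\bf (a)} $\Wc$ satisfies conditions {\rm(i)--(iii)} of
Definition~\ref{D:class}, and $(1+\ga)F_{1/\ga}w^{1,p}=w^{1,\Ui_\ga p}$.

\noindent{\bf (b)} If $p\in\Hi$, then $\Ui_\ga p\in\Hi$, and
$\ga\mapsto\Ui_\ga p$ is $\|\cdot\|$-continuous on $(0,\infty)$.
\end{proposition}

On constants $z\ge0$, the operator $\Ui_\ga$ acts as
\begin{equation}\label{phi}
\phi_\ga(z):=\big(1+\tfrac1\ga\big)E[1-e^{-2\tau z}]
=\frac{(1+\ga)z}{1+\ga z}=z+\ga\,\frac{z(1-z)}{1+\ga z}.
\end{equation}

\begin{lemma}\label{L:comp}{\bf (Comparison)} Let $p,q,f\in\Hi$. Then:

\noindent{\bf (a)} $\|\Ui_\ga p-\Ui_\ga q\|\le(1+\ga)\|p-q\|$.

\noindent{\bf (b)} If $p\le\la q+Rf$ with constants $\la,R\ge1$, then
$\Ui_\ga p\le\la\,\Ui_\ga q+R\,\Ui_\ga f$. In particular, $\Ui_\ga$ is
monotone.

\noindent{\bf (c)} $K_\ga(\phi_\ga\circ p)\le\Ui_\ga p
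\le\phi_\ga\circ(K_\ga p)$. In particular, $\Ui_\ga p(x)=\phi_\ga(p(x))$
for $x\in\{0,1\}$.
\end{lemma}

\begin{pf}
On $[0,\infty)$ the function $1-e^{-z}$ is $1$-Lipschitz, which gives (a).
It is also nondecreasing, concave and zero at zero. It is therefore
subadditive, and multiplying its argument by $\la\ge1$ multiplies its value
by at most $\la$. Since $Z$ is linear, this gives (b). For (c), apply
Jensen's inequality once to the expectation over $\y$ and once to the time
average over $[0,\tau]$:
\[
e^{-2\tau K_\ga p(x)}\le E\big[e^{-Z(p)}\,\big|\,\tau\big]
\le\frac1\tau\int_0^\tau E\big[e^{-2\tau p(\y_t)}\,\big|\,\tau\big]\di t
=E\big[e^{-2\tau p(\y_0)}\,\big|\,\tau\big].
\]
Now integrate over $\tau$ and use (\ref{phi}).
\end{pf}

\subsection{A family of superharmonic functions}

The linearization $(1+\ga)K_\ga$ of $\Ui_\ga$ at zero fixes $h$, so any
decay of $ah$ must come from the nonlinearity. The nonlinearity removes a
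term of order $a^2h^2$, which is negligible against $h$ near the endpoints.
By (\ref{Kh2}), a quadratic correction turns this into a loss of order
$a^2h$.

\begin{lemma}\label{L:key}{\bf (Strict superharmonicity)}
Let $g_a:=ah-\frac18a^2h^2$. Then
\[
\Ui_\ga g_a\le g_a-\tfrac1{48}\theta a^2h\qquad(\ga>0,\ 0<a\le1).
\]
\end{lemma}

\begin{pf}
Put $v:=(1+\ga)K_\ga g_a$. From $\frac{31}{32}ah\le g_a\le ah$ we get
$\frac{31}{32}ah\le v\le ah\le\frac14$. Since
$\frac45(\frac{31}{32})^2\ge\frac58$, Lemma~\ref{L:comp}~(c) gives
\[
\Ui_\ga g_a\le\frac v{1+\theta v}=v-\frac{\theta v^2}{1+\theta v}
\le v-\tfrac58\theta a^2h^2.
\]
By (\ref{Kh2}), $v\le g_a-\frac1{48}\theta a^2h+\frac58\theta a^2h^2$.
\end{pf}

For the rest of this section, fix $l,r\in\{0,1\}$ and a sequence
$0<\ga_k\le\bar\ga<\infty$. Put
\begin{gather*}
C:=48(1+\bar\ga),\qquad t_n:=\sum_{k<n}\ga_k,\qquad
\Ui_{m,n}:=\Ui_{\ga_{n-1}}\circ\cdots\circ\Ui_{\ga_m},\\
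g:=g_1,\qquad u(x):=l(1-x)+rx,\qquad u_n:=\Ui_{0,n}u.
\end{gather*}
Lemma~\ref{L:comp}~(b) carries over to the compositions $\Ui_{m,n}$, and
Lemma~\ref{L:key} implies that
\begin{equation}\label{key}
\Ui_{\ga_k}g_a\le g_a-C^{-1}\ga_ka^2h.
\end{equation}

\begin{corollary}\label{C:decay}{\bf (Decay and boundedness)}

\noindent{\bf (a)} $\|\Ui_{m,n}g\|\le C/(t_n-t_m)$ for all $m<n$.

\noindent{\bf (b)} $u\le u_n\le\min\{1,u+Cg\}$ for all $n$.
\end{corollary}

\begin{pf}
(a) Let $a_m:=1$ and $a_{k+1}:=a_k-\ga_ka_k^2/C\in(0,1]$. Since
$\partial_ag_a\le h$, (\ref{key}) yields $\Ui_{\ga_k}g_{a_k}\le g_{a_{k+1}}$,
so $\Ui_{m,n}g\le g_{a_n}\le a_n$. Now sum the inequalities
$1/a_{k+1}-1/a_k\ge\ga_k/C$.

(b) We have $z\le\phi_\ga(z)\le z+\ga h(z)$ on $[0,1]$, $K_\ga u=u$, and
$h\circ u\le h$. So Lemma~\ref{L:comp}~(c) gives
$u\le\Ui_\ga u\le u+\ga h$. By Lemma~\ref{L:comp}~(b) and (\ref{key}),
\[
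\Ui_{\ga_k}(u+Cg)\le(u+\ga_kh)+(Cg-\ga_kh)=u+Cg.
\]
As also $\Ui_{\ga_k}1=1$, the claim follows by monotonicity and induction.
\end{pf}

\subsection{Limits of the iterates}

\begin{proposition}\label{P:conv}{\bf (Approximate fixed points attract)}
Suppose that $t_n\to\infty$ and that $q\in\Hi_{l,r}$ satisfies
\begin{equation}\label{approx}
\|\Ui_{\ga_n}q-q\|=o(\ga_n)\qquad(n\to\infty).
\end{equation}
Then $\|\Ui_{0,n}p-q\|\to0$ for every $p\in\Hi_{l,r}$.
\end{proposition}

\begin{pf}
We compare both $p_n:=\Ui_{0,n}p$ and $q$ with $u_n$. Note that a Lipschitz
function that is nonpositive at $0$ and $1$ lies below $Rg$ for some $R\ge1$.

$1^\circ$ At an endpoint where $u=0$, all $p_n$ and $u_n$ vanish. At an
endpoint where $u=1$, we have $u_n=1$ and $p_n\to1$, because
$1/\phi_\ga(z)-1=(1/z-1)/(1+\ga)$ and $\prod_k(1+\ga_k)=\infty$. Given
$\la>1$, we can therefore find $m$, and then $R\ge1$, such that
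\[
p_m\le\la u_m+Rg\qquad\text{and}\qquad u_m\le\la p_m+Rg.
\]
Apply $\Ui_{m,n}$ and let $n\to\infty$. By Corollary~\ref{C:decay}~(a),
$p_n\le\la u_n+o(1)$ and $u_n\le\la p_n+o(1)$ uniformly. Since $u_n\le1$ and
$\la>1$ is arbitrary, $\|p_n-u_n\|\to0$.

$2^\circ$ By (\ref{phi}) and (\ref{approx}), $q(1-q)$ vanishes at the
endpoints, so $q=u$ there. By Corollary~\ref{C:decay}~(b), there is thus a
single $R\ge1$ with $|u_m-q|\le Rg$ for all $m$. Applying
Lemma~\ref{L:comp}~(b) in both directions gives
$|u_n-\Ui_{m,n}q|\le R\,\Ui_{m,n}g$.

Let $\delta_m:=\sup_{k\ge m}\|\Ui_{\ga_k}q-q\|/\ga_k$, which tends to zero.
By Lemma~\ref{L:comp}~(a), the numbers $d_k:=\|\Ui_{m,k}q-q\|$ satisfy
$d_m=0$ and $d_{k+1}+\delta_m\le(1+\ga_k)(d_k+\delta_m)$. Altogether,
\[
\|u_n-q\|\le\frac{RC}{t_n-t_m}+\delta_m\,e^{t_n-t_m}\qquad(m<n).
\]
Fix $T>0$, and for large $n$ choose $m=m(n)$ with
$T\le t_n-t_m\le T+\bar\ga$. Then $m(n)\to\infty$, so
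$\limsup_n\|u_n-q\|\le RC/T$. Let $T\to\infty$.
\end{pf}

\section{Discussion, open problems}\label{S:disc}

\subsection{Discussion}

The only earlier proof of Theorem~\ref{T:main} known to us is that of
\cite{FS06}, presented again in \cite[Chapter~2]{Swa07}. It reads $\Ui_\ga$
as the log-Laplace operator of a branching process. That process is shown to
converge to a time-homogeneous one, which is a superprocess if $\ga^*=0$.
Three embedded particle systems are then studied, one for each type of
boundary behavior. For $\ga^*>0$, extinction of the critical one is proved
with Kallenberg's backward tree technique, while for $\ga^*=0$ the long-time
behavior is taken from a separate paper \cite{FS03}. Here
Section~\ref{S:mono}, together with a Taylor expansion
(Lemma~\ref{L:small}), replaces all of this. The Hille-Yosida argument for
concavity in \cite[Section~5.4]{FS06} is replaced by the positivity of a
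power series (Lemma~\ref{L:gen}).

Several ingredients do come from \cite{FS06}, although we prove them again.
These are the rescaling in Section~\ref{S:final}, Proposition~\ref{P:id}
(whose formula was inspired by \cite{GKW01}), and the use of coupling in its
proof. The inequalities $\Ui_\ga(\la p)\le\la\,\Ui_\ga p$ for $\la\ge1$,
$\Ui_\ga(ah)\le ah$ and $\Ui_\ga u\ge u$ occur in Section~7.2 of that paper,
and the moment in (\ref{Kh2}) in its Section~8.3. Lemma~\ref{L:gen} is an
algebraic form of the duality used there (Lemma~7.7) to compute the action of
$\Ui_\ga$ on $1-(1-x)^m$.

Comparison arguments for monotone concave operators are classical
\cite{Kra64}, and the merging of orbits is a weak ergodic theorem in the
spirit of \cite{Nus90}. The recursion for $1/a_k$ is familiar from critical
Galton-Watson processes. The new steps are the bounds in
Lemma~\ref{L:comp}~(c), the functions $g_a$, and the use of subadditivity to
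reduce all boundary types to the decay of $g$.

For $\ga^*=0$ we use, and verify directly, the closed form
\begin{equation}\label{pzero}
p^*_{0,1,0}(x)=\frac{9x}{(2+x)^2}.
\end{equation}
Credit for this belongs to Gui \cite{Gui23}. The differential equation for
$1-p^*_{0,1,0}(1-x)$ also describes a generating function in the
Yule-Kingman nested coalescent with rate one, and the corresponding
distribution is found explicitly in \cite[Section~3.4]{Gui23}.

\subsection{Open problems}

A {\em fixed shape} is a ray $\{\la w:\la>0\}$, $w\ne0$, that every $F_c$
maps into itself. The following statement was conjectured in
\cite[Sections~2.1 and~4]{FS06}. We derive it from (\ref{pzero}) in the
appendix.

\begin{proposition}\label{P:shape}{\bf (No fixed shapes)}
For all large $\ga$ one has $p^*_{0,1,\ga}\ne p^*_{0,1,0}$, and $\Wc^{0,1}$
contains no fixed shape.
\end{proposition}

We leave open two other questions from \cite{FS06}, namely the case
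$\ga^*=\infty$ and catalyzing functions with infinite slope at an endpoint
where they vanish. Our constant $C$ depends on $\sup_k\ga_k$, and such
functions cannot be controlled by multiples of $g$.

\bigskip\noindent{\bf\Large Part II}

\medskip\noindent{\bf Outline of Part~II} Section~\ref{S:class} proves
Proposition~\ref{P:id} and exhibits a class of concave functions preserved
by $\Ui_\ga$. Section~\ref{S:final} verifies (\ref{approx}) and completes
the proof of the theorem.

\section{The renormalization class $\Wc$}\label{S:class}

\subsection{Coupling and well-posedness}\label{S:coup}

We use the following standard facts \cite[Chapters~4 and~5]{EK86},
\cite{YW71}. An SDE with bounded continuous coefficients has weak solutions
for every initial law, and their laws are the solutions of its martingale
problem. If pathwise uniqueness holds, then solutions are strong and unique
in law. If they moreover stay in a compact set, they form a Feller process
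there, which has an invariant law. Finally, a continuous semimartingale
$\Delta$ with
$\int_0^t1_{\{\Delta_s>0\}}\Delta_s^{-1}\di\langle\Delta\rangle_s<\infty$
a.s.\ for all $t$ has zero local time at $0$ (\cite{LeG83},
\cite[Lemma~IX.3.3]{RY99}).

\begin{lemma}\label{L:coup}{\bf (Coupling)}
Let $P\ge0$ be a bounded, continuous, adapted process, and let $\y$ be a
$[0,1]$-valued solution of
$\di\y_t=c(x-\y_t)\di t+\sqrt{2P_th(\y_t)}\,\di B_t$, where $c>0$ and
$x\in[0,1]$. Let $\tilde\y$ be another, with the same $P$ and $B$ but with
parameters $\tilde c,\tilde x$. Then
\[
E|\y_t-\tilde\y_t|\le e^{-ct}E|\y_0-\tilde\y_0|
+|x-\tilde x|+|c-\tilde c|/c.
\]
\end{lemma}

\begin{pf}
The difference $\Delta:=\y-\tilde\y$ has drift
$-c\Delta+c(x-\tilde x)+(c-\tilde c)(\tilde x-\tilde\y)$, and
$\di\langle\Delta\rangle_t\le2P_t|\Delta_t|\di t$. So its local time at $0$
vanishes, and by Tanaka's formula $e^{ct}|\Delta_t|$ is a martingale plus a
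drift of rate at most $e^{ct}(c|x-\tilde x|+|c-\tilde c|)$.
\end{pf}

Extend the coefficients of (\ref{catsde}) to $\mathbb R^2$ by composing them
with the nearest-point projection onto the square. Solutions started in the
square stay there, because a coordinate outside $[0,1]$ has no noise and no
outward drift. Lemma~\ref{L:coup}, applied first with $P=\al$ and then with
$P=p(\y^1)$, gives pathwise uniqueness. This proves condition~(i) of
Definition~\ref{D:class} and the existence of an invariant law. The same
applies to (\ref{wf}).

By It\^o's formula, the moments $M_k(t):=E[\y_t^k]$ of any solution of
(\ref{wf}) satisfy
\begin{equation}\label{momode}
M_k'=k(k-1+cx)M_{k-1}-k(k-1+c)M_k.
\end{equation}
In equilibrium, therefore,
\begin{equation}\label{mom}
M_k=\prod_{j=0}^{k-1}\frac{j+cx}{j+c}.
\end{equation}
So the invariant law of (\ref{wf}) is unique, and is the beta distribution
with parameters $cx$ and $c(1-x)$.

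\subsection{Identification of the transformation}

\begin{pf}[Proof of Proposition~\ref{P:id}]
(a) Since $A^{\la c,\la w}_x=\la A^{c,w}_x$, we may take $\al=1$. Put
$\ga=1/c$. Let $(\y^1,\y^2)$ solve (\ref{catsde}), started in an invariant
law $\nu$. Then $\y^1$ is the stationary solution of (\ref{wf}) with
$x=x_1$. Let $(\y^1,\z)$ be the solution with the same Brownian motions
started in $(\y^1_0,x_2)$. Its law does not depend on $\nu$, and
$E|\y^2_t-\z_t|\le e^{-ct}$ by Lemma~\ref{L:coup}. Hence $\nu$ is the limit
law of $(\y^1_t,\z_t)$, which proves uniqueness.

The catalyst is measurable with respect to $\Fi:=\sigma(\y^1_0,B^1)$, and
$B^2$ is independent of $\Fi$. Integrals of bounded adapted processes against
$B^2$ thus have mean zero given $\Fi$. It follows that
$E[\z_t\,|\,\Fi]=x_2$, so that
\[
V_t:=E[h(\z_t)\,|\,\Fi]=h(x_2)-E[(\z_t-x_2)^2\,|\,\Fi].
\]
It\^o's formula for $(\z_t-x_2)^2$ now gives
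$V_t'=2c\,(h(x_2)-V_t)-2p(\y^1_t)V_t$ with $V_0=h(x_2)$. The solution is
\[
V_t=h(x_2)\Big(e^{-2ct}e^{-2\int_0^tp(\y^1_\rho)\di\rho}
+\int_0^t2ce^{-2cs}e^{-2\int_{t-s}^tp(\y^1_\rho)\di\rho}\,\di s\Big).
\]
By the stationarity of $\y^1$, $E[V_t]\to h(x_2)E[e^{-Z(p)}]$. Using
$\int A^{c,w}_xf\,\di\nu=0$ for $w=w^{1,p}$ and $f(y)=(y_2-x_2)^2$, we obtain
\[
(F_cw)_{22}(x)=c\int(y_2-x_2)^2\,\nu(\di y)
=c\,h(x_2)E[1-e^{-Z(p)}]=\frac{\Ui_\ga p(x_1)\,h(x_2)}{1+\ga}.
\]
Also $(F_cw)_{11}(x)=K_\ga h(x_1)=h(x_1)/(1+\ga)$, and the off-diagonal
entries vanish.

(b) For the stationary solution of (\ref{wf}), the quantity
$G_t(c,x):=E[1-\exp(-2\int_T^{T+t}p(\y_s)\di s)]$ does not depend on $T$.
Drive the stationary solutions for $(c,x)$ and $(\tilde c,\tilde x)$ by one
Brownian motion, apply Lemma~\ref{L:coup}, and let $T\to\infty$. If $p$ is
$L$-Lipschitz, this yields
\[
|G_t(c,x)-G_t(\tilde c,\tilde x)|
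\le2Lt\,\big(|x-\tilde x|+|c-\tilde c|/c\big).
\]
Hence $\Ui_{1/c}\,p(x)=(1+c)\int_0^\infty2ce^{-2ct}G_t(c,x)\,\di t$ is
Lipschitz in $x$. By dominated convergence it is also continuous in $c$,
uniformly in $x$.
\end{pf}

\subsection{Monotone and concave catalyzing functions}

Let $\Gi$ be the set of $p\in\Hi$ such that
$1-p(x)=\sum_{k\ge0}b_k(1-x)^k$ on $[0,1]$ with all $b_k\ge0$. Every
$p\in\Gi$ is nondecreasing and concave.

\begin{lemma}\label{L:gen}{\bf (Preserved class)}
$\Ui_\ga$ maps $\Gi$ into itself.
\end{lemma}

\begin{pf}
The process $\z:=1-\y$ solves (\ref{wf}) with $\xi:=1-x$ in place of $x$
(and $-B$ in place of $B$). Solving (\ref{momode}) by variation of constants,
we see by induction on $k$ that $E[\z_t^k\,|\,\z_0=z]$ is a polynomial in
$(z,\xi)$ with nonnegative coefficients. By the Markov property and
(\ref{mom}), each mixed moment $E[\z_{t_1}^{k_1}\cdots\z_{t_n}^{k_n}]$ of the
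stationary process is then a polynomial in $\xi$ with nonnegative
coefficients. Since $\Ui_\ga1=1$ and $Z(1)=2\tau$,
\[
1-\Ui_\ga p(x)=\big(1+\tfrac1\ga\big)E\big[e^{-Z(p)}-e^{-Z(1)}\big]
=\big(1+\tfrac1\ga\big)\sum_{n\ge1}\frac1{n!}
E\big[e^{-2\tau}Z(1-p)^n\big].
\]
Insert $Z(1-p)=2\sum_kb_k\int_0^\tau\z_t^k\,\di t$. The right-hand side
becomes a sum of integrals of mixed moments, with nonnegative weights that do
not depend on $x$. By Tonelli's theorem, it is a power series in $\xi$ with
nonnegative coefficients.
\end{pf}

\section{Proof of the main result}\label{S:final}

\begin{lemma}\label{L:small}{\bf (Expansion for small $\ga$)}
If $q\in\Hi\cap C^2[0,1]$, then, uniformly on $[0,1]$,
\[
\Ui_\ga q=q+\ga\big(\tfrac12hq''+q(1-q)\big)+o(\ga)\qquad(\ga\to0).
\]
\end{lemma}

\begin{pf}
The variable $\y_0$ has mean $x$ and variance $\theta h(x)$. Stationarity,
applied to the function $(y-x)^4$, gives
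$E[(\y_0-x)^4]=3\ga E[h(\y_0)(\y_0-x)^2]\le\ga^2$. For each $\varepsilon>0$,
the remainder in the second order Taylor expansion of $q$ at $x$ is at most
$\varepsilon(y-x)^2+C_\varepsilon(y-x)^4$ in absolute value, with
$C_\varepsilon$ independent of $x$ and $y$. Therefore
$K_\ga q=q+\frac\ga2hq''+o(\ga)$, and likewise $K_\ga(q(1-q))=q(1-q)+O(\ga)$.
Since $\phi_\ga(z)=z+\ga z(1-z)+O(\ga^2)$ for bounded $z\ge0$, both bounds in
Lemma~\ref{L:comp}~(c) equal $K_\ga q+\ga q(1-q)+o(\ga)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T:main}]
Proposition~\ref{P:id} and the scaling relation
$F_{\la c}(\la w)=\la F_cw$ give
\begin{equation}\label{scale}
F_c\big(s^{-1}w^{1,p}\big)=\big(s+\tfrac1c\big)^{-1}w^{1,\Ui_\ga p},
\qquad\ga=\frac1{sc}\qquad(s,c>0).
\end{equation}
By Proposition~\ref{P:id}~(b) and Lemma~\ref{L:comp}~(c), $\Ui_\ga$
preserves each $\Hi_{l,r}$. This proves part~(a). We prove (b) and (c) in
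three steps.

$1^\circ$ {\em Reduction.} Let $w=w^{\al,p}\in\Wc^{l,r}$, and put
$\bar s_n:=s_n+1/\al$ and $\ga_n:=1/(\bar s_nc_n)$. Iterating (\ref{scale})
gives
\begin{equation}\label{iter}
\bar s_nF^{(n)}w=w^{1,\,\Ui_{0,n}(p/\al)}.
\end{equation}
We have $s_n/\bar s_n\to1$ and $1+\ga_n=\bar s_{n+1}/\bar s_n$. Thus
$\ga_n\to\ga^*$ and $\prod_n(1+\ga_n)=\infty$, so $(\ga_n)$ is bounded and
$\sum_n\ga_n=\infty$.

Next insert $w^*=w^{\beta,q}$ into (\ref{wfix}). The $(1,1)$ entry reads
$(1+\ga^*)\beta/(1+\beta\ga^*)=\beta$ if $\ga^*>0$, and $\beta^2=\beta$ if
$\ga^*=0$. So (\ref{wfix}) holds if and only if $\beta=1$ and
\begin{equation}\label{pfix}
\Ui_{\ga^*}q=q\quad\text{if }\ga^*>0,\qquad\quad
\tfrac12hq''+q(1-q)=0\quad\text{if }\ga^*=0.
\end{equation}
In the second case $q\in C^2[0,1]$; see Remark~\ref{R:reg} below.

$2^\circ$ {\em Convergence and uniqueness.} Any solution $q\in\Hi_{l,r}$ of
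(\ref{pfix}) satisfies (\ref{approx}). This follows from
Proposition~\ref{P:id}~(b) if $\ga^*>0$, and from Lemma~\ref{L:small} if
$\ga^*=0$. By Proposition~\ref{P:conv} and (\ref{iter}),
$s_nF^{(n)}w\to w^{1,q}$ uniformly. In particular, there is at most one
such $q$.

$3^\circ$ {\em Existence and shape.} The constants $0$ and $1$ solve
(\ref{pfix}), and the equation is invariant under $x\mapsto1-x$. It remains
to consider $(l,r)=(0,1)$.

If $\ga^*>0$, apply Corollary~\ref{C:decay}~(b) to the constant sequence
$\ga_k=\ga^*$ and $u(x)=x$. The iterates $u_n$ satisfy
$x\le u_n(x)\le\min\{1,(1+C)x\}$, and they increase with $n$ because
$u_1\ge u$. Since $u\in\Gi$, they are nondecreasing and concave by
Lemma~\ref{L:gen}, and hence $(1+C)$-Lipschitz. So they converge uniformly to
a nondecreasing concave $q\in\Hi$ with $q(0)=0$ and $q(1)=1$. By
Lemma~\ref{L:comp}~(a), $\Ui_{\ga^*}q=q$.

If $\ga^*=0$, take $q(x):=9x/(2+x)^2$. Then
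\[
1-q(x)=\frac{(1-x)(4-x)}{(2+x)^2},\qquad
q'(x)=\frac{9(2-x)}{(2+x)^3},\qquad
q''(x)=-\frac{18(4-x)}{(2+x)^4},
\]
so $q$ solves (\ref{pfix}) and has all the properties listed in (c).
\end{pf}

\begin{remark}\label{R:reg}\rm{\bf (Regularity at the boundary)}
If $q\in\Hi$ solves $\frac12hq''+q(1-q)=0$ merely on $(0,1)$, then
automatically $q\in C^2[0,1]$. Indeed, $q(1-q)$ must vanish at both
endpoints, since otherwise $q'$ would diverge logarithmically. As $q$ is
Lipschitz, $q''=-2q(1-q)/h$ is then bounded, so $q\in C^1[0,1]$. The same
formula now shows that $q''$ has limits at $0$ and $1$.\hfill$\Diamond$
\end{remark}

\appendix
\section{Appendix: Absence of fixed shapes}

\begin{pf}[Proof of Proposition~\ref{P:shape}]
Let $q(x)=9x/(2+x)^2$, fix $x\in[0,1]$, and put $c=1/\ga$. Define a
subprobability measure $\mu_\ga$ on $[0,1]$ by
$\langle\mu_\ga,f\rangle:=E[f(\y_\tau)e^{-Z(q)}]$, so that
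$\Ui_\ga q(x)=(1+c)(1-\langle\mu_\ga,1\rangle)$. Since $\tau$ has rate $2c$,
It\^o's formula gives
\[
2c\,\big(\langle\mu_\ga,f\rangle-K_\ga f(x)\big)
=\big\langle\mu_\ga,\;hf''-2qf+c\,(x-\cdot\,)f'\big\rangle
\qquad(f\in C^2[0,1]).
\]
The choice $f=1$ shows that $\langle\mu_\ga,q\rangle\le c$. Hence every weak
limit point of $\mu_\ga$ as $\ga\to\infty$ has the form $m\delta_0$. For
$f=1-q$ we have $hf''-2qf=0$ and $f'(0)=-\frac94$. Moreover
$K_\ga f(x)\to1-x$, since $f(y)-(1-y)$ is bounded in absolute value by a
multiple of $h(y)$ and $K_\ga h\to0$. Dividing by $c$ and passing to the
limit, we find $2(m-1+x)=-\frac94xm$. Therefore
\[
\lim_{\ga\to\infty}\Ui_\ga q(x)=1-m=\frac{17x}{8+9x}.
\]
At $x=\frac12$ this is $\frac{17}{25}$, whereas $q(\frac12)=\frac{18}{25}$.
So for large $\ga$ we have $\Ui_\ga q\ne q$, and thus $p^*_{0,1,\ga}\ne q$.

If $w^{1,p}\in\Wc^{0,1}$ spanned a fixed shape, then $\Ui_\ga p=p$ for all
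$\ga>0$ by Proposition~\ref{P:id}~(a). Formula (\ref{iter}) and
Theorem~\ref{T:main} with $c_k=1$ would give $p=q$, a contradiction.
\end{pf}

\end{document}
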